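\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}

\numberwithin{equation}{section}

\newcommand{\bV}{{\bf V}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\MA}{{\bf MA}}
\newcommand{\FA}{{\bf FA}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
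\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rc}{{\rm rc}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Discontinuous homomorphisms and $\sigma$--centered forcing]
{Discontinuous homomorphisms and Martin's Axiom for $\sigma$--centered forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that discontinuous homomorphisms from $C(X)$, for all infinite
compact spaces $X$, can exist together with $\neg$CH and Martin's Axiom for
$\sigma$--centered forcing notions and measure algebras. Thus
$\gp>\aleph_1$ does not imply Kaplansky's conjecture on automatic continuity.
\end{abstract}

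\maketitle

\section{Introduction}
Let $C(X)$ be the algebra of continuous complex functions on a compact
Hausdorff space $X$. Kaplansky's conjecture, which grew out of \cite{Ka},
says that every homomorphism from $C(X)$ into a Banach algebra is continuous.
Dales \cite{Da} and Esterle \cite{Es} refuted it under CH. Solovay and Woodin
proved it consistent, Woodin's model satisfying $\MA+\neg$CH (see \cite{DW}),
and Todorcevic \cite{To} derived it from {\bf PFA}.

Here we are interested in the other side of this picture. How much of
Martin's Axiom can hold, together with $\neg$CH, in the presence of a
discontinuous homomorphism? The question goes back to Woodin, who showed in
\cite{Wo} that such homomorphisms exist after $\aleph_2$ Cohen reals are
added to a model of CH (for more Cohen reals see Dumas \cite{Du}). The best
partial answer known to us is due to Aoki \cite{Ao}, who obtained the forcing
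axiom for a class of ccc forcing notions that he calls
${\rm EPC}_{\aleph_1}+{\rm ProjCes}(E)$. All these constructions pass through
$\beta_1$--fields. Such a field is a union of $\aleph_1$ sets without
monotone $\omega_1$--sequences, so it contains no increasing
$\omega_2$--sequence. But if $\gb>\aleph_1$, then every ultrapower of the
reals does contain one. So the question remained open even for
$\sigma$--centered forcing notions and, as far as we know, no model was known
with a discontinuous homomorphism and $\gb>\aleph_1$. We settle this case. Our
theorem concerns a fragment of Martin's Axiom, not the full axiom, and we do
not claim that our class contains Aoki's.

The plan resembles that of Bartoszy\'nski and Ros{\l}anowski \cite{BR}, who build
on arguments of Stepr\=ans and of Abraham, Rubin and Shelah \cite{ARS}. To
keep an unwanted object out of a model of a forcing axiom, they show that it
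would yield an uncountable {\em selector} from a family described by a
countable basis. Then they carry the absence of selectors, in all finite
dimensions at once, through a finite support iteration. Their unwanted object
is a sufficiently generic filter. Ours is an element of an ultrapower which
fills an $(\omega_1,\omega_1)$--gap of an earlier ultrapower. Accordingly,
our selectors consist of semialgebraic sets rather than vertices of graphs,
and we avoid them by steering the ultrafilter. All finite dimensions are
needed even though the final conclusion, \ref{cuts}, is about cuts on a line.

Several ideas are borrowed. Extending a homomorphism one cut at a time
is the method of Johnson \cite{Jo} and Esterle \cite{Es}, and choosing the
ultrafilter so as to restrict the cuts is Woodin's idea \cite{Wo}. Holomorphic
germs were used as a target by Dales \cite{Da}. Filling cuts by patching germs
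is familiar from Hardy fields (see \cite{ADH}). Limits of Boolean values along
an ultrafilter are in the spirit of Shelah \cite{Sh}.
\medskip

\noindent{\bf Notation.}\quad For forcing and cardinal invariants we follow
\cite{BJ}. The Forcing Axiom $\FA_{\aleph_1}(\bQ)$ says that any $\aleph_1$
dense subsets of $\bQ$ are met by one filter. All ultrafilters on $\omega$
are non-principal, and ``countable'' includes ``finite''.

\begin{notation}
\begin{enumerate}
\item In an ordered field, $a\preccurlyeq b$ means that $|a|\leq n|b|$ for some
$n<\omega$, and $a\prec b$ means that $n|a|<|b|$ for all $n<\omega$. We write
$a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$, and $a\sim b$ if $a-b\prec b$.
\item An element $a\preccurlyeq 1$ is {\em finite}, and $\st(a)\in\bR$ is its
standard part. For a field $E$, $\st(E)$ is the field of standard parts of
its finite elements.
\item $E^\rc$ is the real closure of $E$, taken inside the real closed field
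under discussion.
\item Names have a dot above, and $\val{\varphi}$ is the Boolean value of
$\varphi$.
\end{enumerate}
\end{notation}

\noindent{\bf What do we quote?}\quad Apart from textbook material on forcing,
real closed fields and complex analysis, we use the following.
\begin{itemize}
\item[(Q1)] (Kelley \cite{Ke}.) The completion of a forcing notion $\bQ$
carries a strictly positive finitely additive probability measure if and only
if $\bQ=\bigcup_n Q_n$, where for each $n$ there is $\varepsilon_n>0$ such
that every sequence $q_1,\ldots,q_l\in Q_n$ has at least $\varepsilon_n l$
terms with a common extension.
\item[(Q2)] (The $\varepsilon$--net theorem for semialgebraic sets; see
\cite{HW} and \cite[Ch.\ 10]{Ma}.) For all $d,n\geq 1$ there is $M(d,n)<\omega$
with this property. For every probability measure on a finite set $Y\subseteq
\bR^d$, some set of at most $M(d,n)$ points of $Y$ meets every set of measure
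$\geq 1/n$ that is defined by at most $n$ strict polynomial inequalities of
degree $\leq n$.
\item[(Q3)] (See \cite{EP}.) The residue field of a convex subring of a real
closed field is real closed, and $\st(E^\rc)=\st(E)^\rc$. If $F$ is real
closed and $E$ is an ordered extension of transcendence degree $n<\omega$,
then $\st(E)$ has transcendence degree $\leq n$ over $\st(F)$, and there are
countably many $u_j\in E$ such that every element of $E$ is $\asymp cu_j$ for
some $j$ and some $c\in F$.
\end{itemize}

\noindent{\bf The forcing notions we can afford.}\quad We will get the Forcing
Axiom for the following class of ccc forcing notions.

\begin{definition}
\label{classK}
$\cK$ consists of
\begin{enumerate}
\item the forcing notions satisfying the equivalent conditions of (Q1), and
\item the normal Suslin trees.
\end{enumerate}
\end{definition}

Our main result reads as follows.

\begin{theorem}
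\label{main}
Assume GCH. Then there is a ccc forcing notion $\bP$ of size $\aleph_2$ such
that in $\bV^{\bP}$:
\begin{itemize}
\item $\con=\aleph_2$ and $\FA_{\aleph_1}(\bQ)$ holds for every $\bQ\in\cK$,
but
\item for every infinite compact Hausdorff space $X$ there is a discontinuous
homomorphism from $C(X)$ into a Banach algebra.
\end{itemize}
\end{theorem}

Among the members of $\cK$ are:
\begin{enumerate}
\item all $\sigma$--centered forcing notions (take $\varepsilon_n=1$), so in
our model $\gp=\gb=\con$;
\item all measure algebras, so the real line is not a union of $\aleph_1$ null
sets there;
\item all normal Suslin trees, so Suslin's Hypothesis holds there.
\end{enumerate}

\section{$\cS$--extensions of ordered fields}
In this section we isolate the property to be preserved along the iteration,
and we find out what it says about cuts.

\begin{definition}
\label{Sext}
Let $F\subseteq F'$ be ordered fields and let $\bar t\in (F')^d$.
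\begin{enumerate}
\item A {\em neighborhood of $\bar t$ over $F$} is a finite set $N\subseteq
F[X_1,\ldots,X_d]$ of polynomials which are all positive at $\bar t$. A point
{\em lies in} $N$ if all members of $N$ are positive at it.
\item A {\em $d$--selector} is a sequence $\langle N_\xi:\xi<\omega_1\rangle$
of neighborhoods of one tuple $\bar t$ over $F$ such that each point of $F^d$
lies in only countably many $N_\xi$.
\item A set $A\subseteq F^d$ is a {\em basis for $\bar t$ over $F$} if in every
neighborhood of $\bar t$ over $F$ lies a point of $A$.
\item $F'$ is an {\em $\cS$--extension} of $F$ if every finite tuple from $F'$
has a countable basis over $F$.
\end{enumerate}
\end{definition}

A countable basis remains one in any larger universe, so $\cS$--extensions
are not destroyed by forcing.

\begin{proposition}
\label{basic}
Let $F'$ be an $\cS$--extension of $F$.
\begin{enumerate}
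\item There is no $d$--selector, for any $d<\omega$.
\item Every $\cS$--extension of $F'$ is an $\cS$--extension of $F$.
\item If $|F|\leq\aleph_1$ and $t\in F'\setminus F$, then $\{a\in F:a<t\}$ has
countable cofinality or $\{b\in F:b>t\}$ has countable coinitiality.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Some point of a countable basis lies in uncountably many $N_\xi$.

(2) Take a countable basis over $F'$, and then the union of countable bases
over $F$ for its members.

(3) Otherwise the cut of $t$ is given by a nested $\omega_1$--sequence of
intervals, and this sequence is a $1$--selector.
\end{proof}

We need a version of \ref{basic}(3) over intermediate fields. Until the end
of this section, $F'$ is an $\cS$--extension of $F$, both fields are real
closed, and $|F'|\leq\aleph_1$. The main step is linear.

\begin{lemma}
\label{linear}
Let $W\subseteq F'$ be a finite dimensional $F$--subspace and let $t\in
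F'\setminus W$. Then there is a countable set $D\subseteq W$ such that
\[(\forall w\in W)(\exists d\in D)(t-d\preccurlyeq t-w).\]
\end{lemma}

\begin{proof}
Let $(W,t)$ be a counterexample with $n=\dim W$ as small as possible. Clearly
$n\geq 1$. As $|W|\leq\aleph_1$, there are $w_\xi\in W$ (for $\xi<\omega_1$)
such that $t-w_\eta\prec t-w_\xi$ for $\xi<\eta$, and
\begin{enumerate}
\item[$(\circledast_1)$] for every $w\in W$ there is $\xi$ with $t-w_\xi\prec
t-w$.
\end{enumerate}
Call non-zero $y,y'\in F'$ equivalent if $y\asymp cy'$ for some $c\in F$.
Pairwise inequivalent elements are linearly independent over $F$, so only
finitely many classes meet $W+Ft$. Pass to an uncountable subsequence within
one class, and divide $W$ and $t$ by a member of this class. Then we have
positive $e_\xi\in F$ such that
\[t-w_\xi\asymp e_\xi\quad\mbox{ and }\quad |t-w_\xi|<e_\xi.\]
For $\xi<\omega_1$ consider the convex subring
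\[O_\xi=\{y\in F': y\preccurlyeq (e_\xi/e_\eta)^m\mbox{ for some $\eta>\xi$
and $m<\omega$}\}\]
and its maximal ideal $\gm_\xi$. Note that if $y\in e_\xi\gm_\xi$, then
$y\prec e_\eta$ for all $\eta$.

\begin{claim}
\label{clbasis}
For each $\xi$ there is a basis $y^\xi_1,\ldots,y^\xi_n\in e_\xi O_\xi$ of $W$
such that $\sum_l c_ly^\xi_l\notin e_\xi\gm_\xi$ whenever $c_1,\ldots,c_n\in
O_\xi\cap F$ are not all in $\gm_\xi$.
\end{claim}

\begin{proof}[Proof of the claim]
The image of $W\cap e_\xi O_\xi$ in $e_\xi O_\xi/e_\xi\gm_\xi$ is a vector
space over the residue field of $O_\xi\cap F$. Lifts of linearly independent
vectors are linearly independent over $F$ (divide a relation by its largest
coefficient). So we may lift a basis to $y_1,\ldots,y_r\in W$, where $r\leq n$.
Let $W'$ be the span of these elements.

For $\eta>\xi$ we have $w_\eta-w_\xi\in W\cap e_\xi O_\xi$, so there is
$w'_\eta\in W'$ with $w_\eta-w_\xi-w'_\eta\in e_\xi\gm_\xi$. Then
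$(t-w_\xi)-w'_\eta\asymp e_\eta$. Together with $(\circledast_1)$ this shows
that $(W',t-w_\xi)$ is a counterexample too. Hence $r=n$.
\end{proof}

Fix a basis $u_1,\ldots,u_n$ of $W$ and let $\bar t=(u_1,\ldots,u_n,t)$. We
identify a point of $F^{n+1}$ with the $F$--linear map $\lambda:W+Ft
\longrightarrow F$ which sends $\bar t$ to this point. Finitely many true
inequalities of the form $|y|<e$ or $|y|>e$ (where $y\in W+Ft$, $0<e\in F$)
constitute a neighborhood of $\bar t$, after squaring. A map $\lambda$ lies in
this neighborhood if the inequalities hold with $\lambda(y)$ in place of $y$.

\begin{claim}
\label{clsample}
There are $\lambda_1,\ldots,\lambda_n$ and an uncountable $I\subseteq\omega_1$
such that for every $\xi\in I$:
\begin{enumerate}
\item[(a)] $|\lambda_i(t-w_\xi)|<e_\xi$ for all $i$, and
\item[(b)] the vectors $v^\xi_i=\langle\lambda_i(y^\xi_l)/e_\xi:1\leq l\leq
n\rangle$ have entries in $O_\xi\cap F$ and are linearly independent modulo
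$\gm_\xi$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $j<n$ and that $\lambda_1,\ldots,\lambda_j$ satisfy (a) and (b)
for all $\xi$ in an uncountable set $I_j$. For $\xi\in I_j$ choose $\bar c\in
(O_\xi\cap F)^n$ which, modulo $\gm_\xi$, is non-zero and orthogonal to
$v^\xi_1,\ldots,v^\xi_j$. By \ref{clbasis} there is a positive $K\in O_\xi\cap
F$ such that
\[|y^\xi_l|<Ke_\xi\ \mbox{ (for all $l$)},\qquad
\Big|\sum_l c_ly^\xi_l\Big|>e_\xi/K,\qquad |t-w_\xi|<e_\xi.\]
These inequalities form a neighborhood $N_\xi$ of $\bar t$. There is no
$(n+1)$--selector, so some $\lambda_{j+1}$ lies in uncountably many $N_\xi$.
For these $\xi$ we have $\bar c\cdot v^\xi_{j+1}\notin\gm_\xi$, and thus (a)
and (b) hold for $\lambda_1,\ldots,\lambda_{j+1}$.
\end{proof}

By (b), for $\xi\in I$ the matrix with rows $v^\xi_i$ is invertible over
$O_\xi\cap F$. So $(\lambda_1,\ldots,\lambda_n)$ maps $W$ isomorphically onto
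$F^n$. Moreover, expanding $w$ in the basis $y^\xi_l$ and applying the inverse
matrix, we find $\eta(\xi)>\xi$ and $m(\xi)\geq 1$ such that
\begin{enumerate}
\item[$(\circledast_2)$] $w\preccurlyeq (e_\xi/e_{\eta(\xi)})^{m(\xi)}\cdot
\max_i|\lambda_i(w)|$\quad for all $w\in W$.
\end{enumerate}
Shrinking $I$ we may assume that $m(\xi)=m$ is constant. Let $w^*\in W$ be such
that $\lambda_i(w^*)=\lambda_i(t)$ for all $i$. By (a), $|\lambda_i(w^*-w_\eta)|
<e_\eta$ for all $\eta\in I$.

Given $\zeta<\omega_1$, pick $\xi_1<\ldots<\xi_{m+1}$ in $I\setminus\zeta$ with
$\eta(\xi_j)\leq\xi_{j+1}$. Let $j\leq m$ be such that $e_{\xi_j}/
e_{\xi_{j+1}}$ is least. Then $(e_{\xi_j}/e_{\xi_{j+1}})^m\leq e_{\xi_1}/
e_{\xi_{m+1}}$, so $(\circledast_2)$ for $\xi_j$ gives $w^*-w_{\xi_{m+1}}
\preccurlyeq e_{\xi_1}$. Consequently $t-w^*\preccurlyeq e_\zeta$. Since $\zeta$
was arbitrary, this contradicts $(\circledast_1)$.
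\end{proof}

\begin{corollary}
\label{expand}
Every finite dimensional $F$--subspace $W\subseteq F'$ has a countable subset
$D(W)$ such that each $w\in W$ is a finite sum $\sum_i c_id_i$, where $c_i\in
F$, $d_i\in D(W)$ and $c_id_i\preccurlyeq w$.
\end{corollary}

\begin{proof}
We use induction on the dimension. Let $W=W'\oplus Fy$, take $D$ given by
\ref{linear} for $(W',y)$, and put $D(W)=D(W')\cup\{y-d:d\in D\}$. If $w=c(y-
w')$ with $c\neq 0$ and $w'\in W'$, choose $d\in D$ with $y-d\preccurlyeq y-w'$.
Then $w=c(y-d)+c(d-w')$, both terms are $\preccurlyeq w$, and the second one is
in $W'$.
\end{proof}

\begin{definition}
Let $E\subseteq F'$ be a real closed subfield. We say that $E$ {\em has short
cuts in $F'$} if for every $t\in F'\setminus E$:
\begin{enumerate}
\item[$(\alpha)$] there is a countable $D\subseteq E$ such that $(\forall a\in
E)(\exists d\in D)(t-d\preccurlyeq t-a)$, and
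\item[$(\beta)$] if $t>0$ and $t\not\asymp a$ for all $a\in E$, then
$L=\{a\in E:0<a<t\}$ has countable cofinality or $R=\{b\in E:b>t\}$ has
countable coinitiality.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{finite}
If $\bar s$ is a finite tuple from $F'$, then $E=F(\bar s)^\rc$ has short cuts
in $F'$.
\end{proposition}

\begin{proof}
$(\alpha)$\quad We may assume that $\bar s$ is algebraically independent over
$F$. Since $t$ is transcendental over $E$, we may identify a polynomial $P\in
F[\bar s][T]$ with $P(t)\in F'$. Let $W_m$ be the $F$--span of the monomials in
$\bar s,t$ of degree $\leq m$. Let $D$ consist of the real parts of the roots,
in $E[i]$, of the non-zero members of $\bigcup_m D(W_m)$. It is a countable
subset of $E$.

For a non-zero $P\in E[T]$ and a positive $r\in F'$ we have
\begin{enumerate}
\item[$(\boxtimes)$] $P$ has a root $\gamma\in E[i]$ with $|t-\gamma|
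\preccurlyeq r$ if and only if $P(t)\preccurlyeq r^lP^{(l)}(t)$ for some
$l\geq 1$.
\end{enumerate}
[Why? Look at
\[\frac{P(t+rX)}{P(t)}=\prod_\gamma\Big(1+\frac{rX}{t-\gamma}\Big)=
1+\sum_{l\geq 1}\frac{r^lP^{(l)}(t)}{l!\,P(t)}X^l.\]
If all $r/|t-\gamma|$ are infinitesimal, then so are all coefficients in the
last sum. If these coefficients are infinitesimal, then the polynomial has no
root of finite modulus.]

Let $a\in E$ and $r=|t-a|$. Choose a non-zero $P\in F[\bar s][T]$ with $P(a)=0$,
and let $l$ be given by $(\boxtimes)$. By \ref{expand}, $P=\sum_j c_jP_j$ with
$P_j\in\bigcup_mD(W_m)$ and $c_jP_j(t)\preccurlyeq P(t)$. For some $j$ we have
$P^{(l)}(t)\preccurlyeq c_jP^{(l)}_j(t)$. This term is non-zero and $P_j(t)
\preccurlyeq r^lP^{(l)}_j(t)$. By $(\boxtimes)$ again, $P_j$ has a root $\gamma$
with $|t-\gamma|\preccurlyeq r$. Its real part $d\in D$ satisfies $t-d
\preccurlyeq t-a$.
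\medskip

\noindent $(\beta)$\quad Suppose that both the cofinality of $L$ and the
coinitiality of $R$ are uncountable. Write $F^+$ for the set of positive
elements of $F$. The sets $L$ and $R$ are closed under $\asymp$ among positive
elements of $E$. So by (Q3) there are positive $u,u'\in E$ such that $L\cap
uF^+$ is cofinal in $L$ and $R\cap u'F^+$ is coinitial in $R$. Dividing $t$ by
$u$ we may assume that $u=1$.

By \ref{basic}(3) for $t$, the set $R\cap F^+$ has countable coinitiality.
Hence there is $b\in R\cap u'F^+$ such that $F^+$ misses the interval $(t,b]$.
Similarly, by \ref{basic}(3) for $t/u'$, there is $a\in L\cap F^+$ such that
$u'F^+$ misses $[a,t)$.

If $a'\in L\cap F^+$, then $ab/a'$ is in $u'F^+$ and is greater than $a$, so
$ab/a'>t>a'$. If $b'\in R\cap u'F^+$, then $ab/b'$ is in $F^+$ and is smaller
than $b$, so $ab/b'<t<b'$. Thus $\sqrt{ab}\in E$ is above all of $L$ and below
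all of $R$, which is impossible.
\end{proof}

\begin{conclusion}
\label{cuts}
Let $F^0\subseteq F^1\subseteq\ldots\subseteq F'$ be real closed fields of size
$\leq\aleph_1$ such that $F'$ is an $\cS$--extension of each $F^n$. Then for
every countable $C\subseteq F'$ the field $E=(\bigcup_nF^n)(C)^\rc$ has short
cuts in $F'$.
\end{conclusion}

\begin{proof}
$E$ is an increasing union of fields $E_n=F^n(\bar s_n)^\rc$ to which
\ref{finite} applies. For $(\alpha)$ take the union of the sets $D$ obtained
for the $E_n$'s. For $(\beta)$ note that one of the two alternatives holds for
infinitely many $n$.
\end{proof}

\section{How do we get $\cS$--extensions?}
Our fields will be Robinson's asymptotic fields. Their advantage over full
ultrapowers is that their elements are given by sequences with finitely many
possible values at each place.

\begin{definition}
Let $\cU$ be an ultrafilter on $\omega$. Consider the ring of real sequences
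$x$ such that, for some $n$, $|x(k)|\leq 2^{nk}$ for $\cU$--most $k$. We let
$F_\cU$ be its quotient by the ideal of those $x$ for which, for every $n$,
$|x(k)|\leq 2^{-nk}$ for $\cU$--most $k$. The class of $x$ is $[x]$, and
$\rho=[\langle 2^{-k}:k<\omega\rangle]$.
\end{definition}

$F_\cU$ is the residue field of a convex subring of $\bR^\omega/\cU$, so it is
real closed. It contains $\bR$. We have $[x]>0$ if and only if, for some $n$,
$x(k)>2^{-nk}$ for $\cU$--most $k$. Every element of $F_\cU$ is represented by
a member of $\prod_kY_k$, where
\[Y_k=\{j\cdot 2^{-k^2}: j\mbox{ is an integer and }|j|\leq 4^{k^2}\}.\]

Suppose that $\bV_0\subseteq\bV_1$ are models and $\cU_0\subseteq\cU_1$ are
ultrafilters in the respective models. Then $F_{\cU_0}$, computed in $\bV_0$,
is an ordered subfield of $F_{\cU_1}$, computed in $\bV_1$. Let $x\in\prod_k
Y_k^d$ represent a tuple from $F_{\cU_1}$, and let $N$ be a neighborhood of
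$[x]$ over $F_{\cU_0}$. Representing coefficients by sequences from $\bV_0$, we
turn each $P\in N$ into a sequence of real polynomials $P_k$. For $n<\omega$ put
\[Z_k=\{y\in Y_k^d: |y_1|,\ldots,|y_d|<2^{nk}\mbox{ and }P_k(y)>2^{-nk}
\mbox{ for all }P\in N\}.\]
If $n$ is large enough, then $x(k)\in Z_k$ for $\cU_1$--most $k$. In this case
we call $\langle Z_k:k<\omega\rangle\in\bV_0$ a {\em lifting} of $N$. Any
sequence which is in $Z_k$ for most $k$ (with respect to $\cU_0$, or to an
extension of it) represents a point lying in $N$.

\begin{lemma}
\label{successor}
Let $\cU$ be an ultrafilter, let $\bQ\in\cK$, and let $G\subseteq\bQ$ be generic
over $\bV$. Then in $\bV[G]$ there is an ultrafilter $\cU'\supseteq\cU$ such that
$F_{\cU'}$ is an $\cS$--extension of $F_\cU$.
\end{lemma}

\begin{proof}
A Suslin tree adds no reals, so in this case let $\cU'=\cU$. Otherwise let $\mu$
be a strictly positive finitely additive probability measure on the completion
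of $\bQ$. Call a name $\dot A$ for a subset of $\omega$ {\em small} if
\[\lim_{k\to\cU}\mu(\val{k\in\dot A})=0.\]
If a condition $q$ forces $\dot A_1\cup\ldots\cup\dot A_l=\omega$, then
$\sum_i\mu(\val{k\in\dot A_i})\geq\mu(q)>0$ for all $k$, so some $\dot A_i$ is
not small. Hence in $\bV[G]$ there is an ultrafilter $\cU'$ containing no
interpretation of a small name. Canonical names for ground model sets outside
$\cU$ are small, so $\cU\subseteq\cU'$.

Let a tuple from $F_{\cU'}$ be represented by $x=\dot x^G$, where $\dot x$ is
forced to be in $\prod_kY^d_k$. Work in $\bV$. The formula $\mu_k(\{y\})=
\mu(\val{\dot x(k)=y})$ defines a probability measure on $Y^d_k$. For $n\geq 1$
let $a^{n,j}(k)\in Y^d_k$ (for $j<M(d,n)$) list a set given by (Q2) for $\mu_k$.
We claim that those of the countably many sequences $a^{n,j}$ which represent
points of $F^d_\cU$ provide a basis for $[x]$.

Let $\langle Z_k:k<\omega\rangle$ be a lifting of a neighborhood $N$ of $[x]$.
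The natural name for $\{k:\dot x(k)\in Z_k\}$ is not small, as its
interpretation is in $\cU'$. So for some $n$ we have $\mu_k(Z_k)\geq 1/n$ for
$\cU$--most $k$. Increasing $n$, we may assume that it bounds the number and
the degrees of the inequalities defining the sets $Z_k$. Then for $\cU$--most
$k$ there is $j<M(d,n)$ with $a^{n,j}(k)\in Z_k$. One $j$ works for $\cU$--most
$k$, and $[a^{n,j}]$ lies in $N$.
\end{proof}

The next lemma takes care of limit stages. For a finite support iteration
$\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\delta\rangle$ and a generic
$G\subseteq\bP_\delta$, we write $G_\alpha=G\cap\bP_\alpha$ and $\bV_\alpha=
\bV[G_\alpha]$. If $\cU_\alpha$ is an ultrafilter in $\bV_\alpha$, then
$F_\alpha$ is $F_{\cU_\alpha}$ computed in $\bV_\alpha$.

\begin{lemma}
\label{limit}
Let $\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\delta\rangle$ be a finite support
iteration of ccc forcing notions, with $\delta$ a limit ordinal. Suppose that
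$\dot\cU_\alpha$ (for $\alpha<\delta$) are $\bP_\alpha$--names for ultrafilters
such that, for $\alpha<\beta<\delta$, it is forced that $\cU_\alpha\subseteq
\cU_\beta$ and $F_\beta$ is an $\cS$--extension of $F_\alpha$. Then in
$\bV_\delta$ there is an ultrafilter $\cU_\delta\supseteq\bigcup_{\alpha<\delta}
\cU_\alpha$ such that $F_\delta$ is an $\cS$--extension of every $F_\alpha$.
\end{lemma}

\begin{proof}
We consider two cases.
\smallskip

\noindent{\sc Case A:}\quad $\delta$ has uncountable cofinality.\\
Every real of $\bV_\delta$ belongs to an earlier model. So $\cU_\delta=
\bigcup_{\alpha<\delta}\cU_\alpha$ is an ultrafilter and $F_\delta=
\bigcup_{\alpha<\delta}F_\alpha$. The conclusion follows.
\smallskip

\noindent{\sc Case B:}\quad $\delta=\sup_n\alpha_n$, where $\alpha_0<\alpha_1<
\ldots$\\
Let $\bB\in\bV$ be the completion of $\bP_\delta$. For each $n$ choose, in
$\bV_{\alpha_n}$, an ultrafilter $\cG_n$ on the Boolean algebra $\bB$ which
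contains $G_{\alpha_n}$. For a $\bP_\delta$--name $\dot A$ for a subset of
$\omega$ let
\[\dot A[n]=\{k:\val{k\in\dot A}\in\cG_n\}\in\bV_{\alpha_n}.\]
Working in $\bV_\delta$, call $\dot A$ {\em small} if $\dot A[n]\notin
\cU_{\alpha_n}$ for all but finitely many $n$.

Suppose that $q\in G$ forces $\dot A_1\cup\ldots\cup\dot A_l=\omega$. For all
large $n$ we have $q\in G_{\alpha_n}\subseteq\cG_n$, and then $\dot A_1[n]\cup
\ldots\cup\dot A_l[n]=\omega$. So some $\dot A_i$ is not small. Hence there is an
ultrafilter $\cU_\delta$ containing no interpretation of a small name. If $\dot
A$ is a $\bP_\alpha$--name and $\alpha\leq\alpha_n$, then $\dot A[n]=\dot A^G$.
It follows that $\cU_\delta$ extends all the $\cU_\alpha$.

Fix $\alpha<\delta$ and a tuple from $F_\delta$. Represent it by $x=\dot x^G$,
where $\dot x$ is forced to be in $\prod_kY_k^d$. Let $x_n(k)$ be the unique
$y\in Y^d_k$ with $\val{\dot x(k)=y}\in\cG_n$, so $x_n\in\bV_{\alpha_n}$. For
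every $n$ such that $\alpha_n>\alpha$ and $x_n$ represents a point of
$F_{\alpha_n}^d$, choose a countable basis for $[x_n]$ over $F_\alpha$. We claim
that the union of these bases is a basis for $[x]$.

Let $N$ be a neighborhood of $[x]$ over $F_\alpha$. Take a lifting of $N$ and a
$\bP_\alpha$--name $\langle\dot Z_k:k<\omega\rangle$ for it. The natural name
$\dot A$ for $\{k:\dot x(k)\in\dot Z_k\}$ is not small. So for some $n$ with
$\alpha_n>\alpha$,
\[\{k:x_n(k)\in Z_k\}=\dot A[n]\in\cU_{\alpha_n}.\]
Thus $N$ is a neighborhood of $[x_n]$, and a point of the basis chosen for
$[x_n]$ lies in $N$.
\end{proof}

By induction, using \ref{successor}, \ref{basic}(2) and \ref{limit}, we obtain
the following.

\begin{conclusion}
\label{chain}
Let $\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\omega_2\rangle$ be a finite support
iteration of members of $\cK$. Then there are $\bP_\alpha$--names
$\dot\cU_\alpha$ for ultrafilters (for $\alpha\leq\omega_2$) such that, for
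$\alpha<\beta\leq\omega_2$, it is forced that $\cU_\alpha\subseteq\cU_\beta$ and
$F_\beta$ is an $\cS$--extension of $F_\alpha$.
\end{conclusion}

\section{Fields of slow germs}
Now we describe the algebra which will receive our homomorphism, and we show
that short cuts can be filled in it. No forcing is used in this section.

We write $z=x+iy$, $\Pi=\{z:|y|<4\}$ and $\Pi_\sigma=\{z\in\Pi:x>\sigma\}$. Let
$\cH_\bC$ be the integral domain of germs, as $\sigma\to\infty$, of holomorphic
functions on the half-strips $\Pi_\sigma$. Let $\cH$ be the subring of germs
which are real on the real axis, and let $\cA$ be the subalgebra of $\cH_\bC$
consisting of germs bounded on some $\Pi_\sigma$. Limits of germs, and the
symbols $o$, $O$, $\sim$, refer to $x\to\infty$, uniformly in $y$.

\begin{lemma}
\label{seminorm}
There is a submultiplicative seminorm $\nu$ on $\cA$ with $\nu(1/z)>0$.
\end{lemma}

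\begin{proof}
Let $\nu(f)$ be the infimum of the sums $\sum_j\exp(e^{\sigma_j})
\sup_{\Pi_{\sigma_j}}|f_j|$ over all finite decompositions $f=\sum_jf_j$ of the
germ $f$, where $\sigma_j\geq 0$ and $f_j$ is bounded and holomorphic on
$\Pi_{\sigma_j}$. This is a seminorm. It is submultiplicative since the weight
$\exp(e^\sigma)$ is at least $1$.

Let $\Gamma_\sigma$ be the boundary of $\{z:x>\sigma,\ |y|<\pi\}$, with its
vertical side oriented upwards. For $f\in\cA$ and large $\sigma$ put
\[\Lambda(f)=\frac{1}{2\pi i}\int_{\Gamma_\sigma}f(z)\exp(e^z)\,dz.\]
On the horizontal sides $\exp(e^z)=\exp(-e^x)$, so the integral converges. By
Cauchy's theorem it does not depend on $\sigma$. If $f$ is bounded and
holomorphic on $\Pi_\sigma$, $\sigma\geq 0$, then $|\Lambda(f)|\leq
2\exp(e^\sigma)\sup_{\Pi_\sigma}|f|$. Hence $|\Lambda|\leq 2\nu$. Finally, for
$f=1/z$ we move the vertical side to $-\infty$, passing the pole at $0$, and get
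\[\Lambda(1/z)=e-\int_{-\infty}^{\infty}\frac{\exp(-e^x)}{x^2+\pi^2}\,dx>e-1.
\qedhere\]
\end{proof}

\begin{definition}
A germ $f\in\cH_\bC$ is {\em slow} if it has no zeros on some $\Pi_\sigma$ and
\[\sup\{|f(w)/f(x)-1|:w\in\Pi,\ |\re w-x|\leq 1\}\longrightarrow 0\quad
\mbox{ as }x\to\infty.\]
A {\em slow field} is a subfield of $\cH$ all of whose non-zero elements are
slow.
\end{definition}

Products and reciprocals of slow germs are slow, and so is any germ $g\sim f$
with $f$ slow. If $f^n$ is slow, then so is $f$, because the rectangles in the
definition are connected. A slow $f$ satisfies $\log|f(x)|=o(x)$, and
\begin{equation}
\label{tempered}
|f(x')|\leq 2e^{|x-x'|/2}|f(x)|\quad\mbox{ for all large real }x,x'.
\end{equation}
A slow field is ordered by eventual sign on the real axis. In it the relations
$\prec$, $\preccurlyeq$, $\sim$ agree with $o$, $O$, $\sim$, and every finite
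element tends to its standard part.

\begin{lemma}
\label{closure}
Every slow field $H$ is contained in a real closed slow field.
\end{lemma}

\begin{proof}
The discriminant of a monic irreducible polynomial over $H$ has no zeros on
some $\Pi_\sigma$. As $\Pi_\sigma$ is simply connected, the polynomial splits in
$\cH_\bC$. So the elements of $\cH_\bC$ algebraic over $H$ form an algebraically
closed field $\tilde H$. The fixed field $\tilde H\cap\cH$ of the involution
$f(z)\mapsto\overline{f(\bar z)}$ is real closed. It remains to show that every
non-zero $f\in\tilde H$ is slow.

Let $\sum_jh_jf^j=0$, where $h_j\in H$ are not all zero. Dividing by the largest
coefficient, we may assume that the $h_j$ have finite limits, not all zero. So
$f$ has finitely many cluster values in $\bC\cup\{\infty\}$. The cluster set is
connected, and hence $f$ has a limit in $\bC\cup\{\infty\}$.

This applies to all elements of $\tilde H$, in particular to the ratios of the
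non-zero terms $h_jf^j$. If all ratios of distinct terms tended to $0$ or
$\infty$, one term would dominate the others and the sum could not vanish. So
$f^{l-j}\sim ch_j/h_l$ for some $j<l$ and $c\in\bC\setminus\{0\}$. Thus $f^{l-j}$
is slow, and so is $f$.
\end{proof}

The next lemma lets us patch holomorphic germs with smooth cut-off functions.

\begin{lemma}
\label{patch}
Let $g$ be a smooth function on $\Pi$ with $g(\bar z)=\overline{g(z)}$. Assume
that $h=\dbar g$ is bounded on each set $\Pi\setminus\Pi_\sigma$, and that
$h=o(b)$ for some slow $b$. Then there is $f\in\cH$ such that $f-g=o(b)$ for
every slow $b$ with $h=o(b)$.
\end{lemma}

\begin{proof}
Since $h$ grows at most exponentially, the formula
\[u(z)=\frac{1}{\pi}\iint_\Pi h(w)\frac{e^{-(z-w)^2}}{z-w}\,dA(w)\]
defines a continuous function on $\Pi$ with $u(\bar z)=\overline{u(z)}$. The
kernel $e^{-z^2}/(\pi z)$ is a fundamental solution for $\dbar$, so $f=g-u$ is
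holomorphic on $\Pi$. Because $|e^{-(z-w)^2}|\leq e^{64}e^{-(x-\re w)^2}$ for
$z,w\in\Pi$, there is a constant $C$ such that
\[|u(z)|\leq C\sup_{w\in\Pi}e^{-|x-\re w|}|h(w)|.\]
Let $b$ be slow, $h=o(b)$ and $\varepsilon>0$. Take a large $\sigma$ such that
$|h(w)|\leq\varepsilon|b(\re w)|$ on $\Pi_\sigma$. By \eqref{tempered}, the
supremum over $\Pi_\sigma$ is at most $2\varepsilon|b(x)|$ for large $x$. The
supremum over $\Pi\setminus\Pi_\sigma$ is $O(e^{-x})$, which is $o(b)$. Hence
$u=o(b)$.
\end{proof}

\begin{definition}
A subfield $E\subseteq F_\cU$ is {\em full} if it is real closed, $\rho\in E$
and $\st(E)\subseteq E$. A {\em regular embedding} of a full field $E$ is an
isomorphism $\varphi$ of $E$ onto a slow field such that $\varphi(\rho)=1/z$ and
$\varphi(r)=r$ for all $r\in E\cap\bR$.
\end{definition}

A regular embedding preserves the order, as $E$ is real closed.

\begin{proposition}
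\label{extend}
Let $\varphi$ be a regular embedding of a full field $E\subseteq F_\cU$, where
$|E|<\gb$, and let $t\in F_\cU\setminus E$. Suppose that one of the following
holds.
\begin{enumerate}
\item $t\in\bR$.
\item There are $a_j\in E$ (for $j<\omega$) such that $t-a_{j+1}\prec t-a_j$ and
$(\forall a\in E)(\exists j)(t-a_j\prec t-a)$.
\item $t>0$, $t\not\asymp a$ for all $a\in E$, and $\{a\in E:0<a<t\}$ has
countable cofinality or $\{b\in E:b>t\}$ has countable coinitiality.
\end{enumerate}
Then $E(t)^\rc$ is full and $\varphi$ extends to a regular embedding of it.
\end{proposition}

\begin{proof}
Identify $E$ with its image. In each case we will find $f\in\cH$ such that
\begin{enumerate}
\item[$(\otimes)$] for every non-zero $P\in E[T]$, the germ $P(f)$ is slow and
has the same sign as $P(t)$.
\end{enumerate}
Then $t\mapsto f$ defines an order isomorphism of $E(t)$ onto a slow field. By
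\ref{closure} and the uniqueness of real closures it extends to $E(t)^\rc$. Fix a
smooth function $\theta:\bR\longrightarrow[0,1]$ which is $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$.
\medskip

\noindent{\sc Case 1}.\quad Let $f$ be the constant $t$. Write $P=pP_1$, where
$p\in E$ and the coefficients of $P_1$ are finite, one of them being $1$. Taking
standard parts of these coefficients we get a non-zero polynomial $P_2$ over
$E\cap\bR$. As $t$ is transcendental over $E$, $P_2(t)\neq 0$. So $P(t)\sim
P_2(t)p$, both in $F_\cU$ and as germs, which gives $(\otimes)$.

It also gives $\st(E(t))=(E\cap\bR)(t)$. By (Q3), $E(t)^\rc$ is full, and its
reals are algebraic over $(E\cap\bR)(t)$. Their images are therefore constant
germs. Since the order is preserved, each of these reals is sent to itself.
\medskip

\noindent{\sc Case 2}.\quad Let $d_j=a_{j+1}-a_j$, so $d_j\sim t-a_j$ and
$d_{j+1}\prec d_j$. Choose $N_j$ with $N_{j+1}\geq N_j+1$ so large that on
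$\Pi_{N_j-1}$ the germs $d_0,\ldots,d_j$ are holomorphic, bounded on bounded sets,
and $|d_j|\leq 2^{-j}|d_l|$ for all $l<j$. Put
\[g(z)=\sum_{j<\omega}\theta(x-N_j)\,d_j(z),\]
where the $j$-th term is zero for $x\leq N_j$. For each $l$ we have
\[g-(a_l-a_0)=O(d_l)\quad\mbox{ and }\quad\dbar g=\frac12\sum_j\theta'(x-N_j)d_j=
o(d_l).\]
Apply \ref{patch} and add $a_0$. We get $f\in\cH$ with $f-a_l=O(d_l)$ for all $l$.

Given $a\in E$, choose $l$ with $t-a_l\prec t-a$. Then $t-a\sim a_l-a$ and
$d_l\prec a_l-a$, so also $f-a\sim a_l-a$. It follows that, for $b\in E$, both
$(t-a)^2+b^2$ and $(f-a)^2+b^2$ are $\sim (a_l-a)^2+b^2$. Factoring $P$ over $E$,
we find a non-zero $p\in E$ with $P(t)\sim p$ and $P(f)\sim p$. Thus $(\otimes)$
holds. Also $\st(E(t))=\st(E)$, so by (Q3) the field $E(t)^\rc$ is full and has
no new reals.
\medskip

\noindent{\sc Case 3}.\quad Let $L=\{a\in E:0<a<t\}$ and $R=\{b\in E:b>t\}$. Both
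sets contain powers of $\rho$, so they are non-empty. Replacing $t$ by $1/t$ if
necessary, we may assume that a sequence $b_0\geq b_1\geq\ldots$ is coinitial in
$R$. As $b_j$ is slow and positive, the principal branch $\ell_j=\log b_j$ is a
germ in $\cH$. Choose $N_j\geq 2$ with $N_{j+1}\geq 2N_j$ so large that:
\begin{enumerate}
\item[(i)] if $l\leq j+1$, $x\geq N_j-1$, $w\in\Pi$ and $|\re w-x|\leq 1$, then
$\ell_l$ is holomorphic at $w$, $|\ell_l(w)|\leq 2^{-j}x$ and $|\ell_l(w)-
\ell_l(x)|\leq 2^{-j}$;
\item[(ii)] $b_{j+1}(x)\leq\ldots\leq b_0(x)$ for $x\geq N_j$;
\item[(iii)] for each $a\in L$ and all but finitely many $j$, $a(x)\leq
b_{j+1}(x)$ for $x\geq N_j$.
\end{enumerate}
[Why can we demand (iii)? Each $a\in L$ asks that $\langle N_j:j<\omega\rangle$
eventually dominate one sequence, and $|L|<\gb$.]

Let $\theta_j(x)=\theta(x/N_j-1)$ and
\[g(z)=\theta(x-N_0+1)\,\ell_0(z)+\sum_{j<\omega}\theta_j(x)\big(\ell_{j+1}(z)-
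\ell_j(z)\big).\]
For $N_j\leq x\leq N_{j+1}$ we have $g=(1-\theta_j)\ell_j+\theta_j\ell_{j+1}$. The
derivative $\theta'_j$ is $O(1/N_j)$ and vanishes outside $[N_j,2N_j]$. On this
interval $\ell_{j+1}-\ell_j$ is $O(2^{-j}N_j)$, by (i). The constants here do not
depend on $j$. Consequently $\dbar g\to 0$. The same estimates and (i) show that
$g(w)-g(x)\to 0$ uniformly for $|\re w-x|\leq 1$.

By \ref{patch} (with $b=1$) there is $f_1\in\cH$ with $f_1-g\to 0$. Then $f=\exp
f_1$ is slow and positive. By (ii), $f=O(b_l)$ for all $l$. By (ii) and (iii),
$a=O(f)$ for all $a\in L$. Both $L$ and $R$ are closed under multiplication by
positive rationals, so in fact
\[a=o(f)\ \mbox{ for }a\in L\qquad\mbox{ and }\qquad f=o(b)\ \mbox{ for }b\in R.\]
The ratio of two non-zero terms of $P$ has the form $\pm(T/c)^n$, where $n\neq 0$
and $c\in L\cup R$. Therefore one term $pT^n$ dominates all others, both at $t$
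and at $f$. So $P(t)\sim pt^n$ and $P(f)\sim pf^n$, which gives $(\otimes)$. Again
$\st(E(t))=\st(E)$, so $E(t)^\rc$ is full and has no new reals.
\end{proof}

\section{Proof of Theorem \ref{main}}
By the usual bookkeeping we build a finite support iteration $\langle\bP_\alpha,
\dot\bQ_\alpha:\alpha<\omega_2\rangle$ such that
\begin{enumerate}
\item[(i)] $\dot\bQ_\alpha$ is a $\bP_\alpha$--name for a member of $\cK$ on a
subset of $\omega_1$, and
\item[(ii)] every partial order on a subset of $\omega_1$ from the final model is
considered at unboundedly many stages $\alpha$, and it is used as $\bQ_\alpha$
whenever it belongs to $\cK$ in $\bV_\alpha$. At the remaining stages we add a
Cohen real.
\end{enumerate}
The limit has a dense subset $\bP$ of size $\aleph_2$ and satisfies the ccc. In
each $\bV_\alpha$ with $\alpha<\omega_2$ CH holds, and in $\bV_{\omega_2}$ we have
$\con=\aleph_2$. From now on we work in $\bV_{\omega_2}$.

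Let $\bQ=\bigcup_nQ_n$ be as in (Q1) and let $\aleph_1$ dense subsets of $\bQ$ be
given. There is a suborder $\bQ'$ of size $\leq\aleph_1$ in which these sets remain
dense, and which contains a common extension for each of its finite subsets that
has one in $\bQ$. The sets $Q_n\cap\bQ'$ witness that $\bQ'\in\cK$. A copy of
$\bQ'$, with these sets and the dense sets, belongs to all sufficiently late
$\bV_\alpha$, so by (ii) we get the required filter. Similarly, a normal Suslin
tree of the final model would be Suslin in all sufficiently late $\bV_\alpha$, and
we would have added a cofinal branch to it. So there are none. Thus
$\FA_{\aleph_1}(\bQ)$ holds for all $\bQ\in\cK$. In particular $\gb=\aleph_2$.

Let $\cU_\alpha$ and $F_\alpha$ be given by \ref{chain}, and let $\cU=
\cU_{\omega_2}$. Then $F_\cU=\bigcup_{\alpha<\omega_2}F_\alpha$. For $\alpha<
\omega_2$ the field $F_\alpha$ is full and has size $\aleph_1$. Put $F_{<\alpha}=
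\bigcup_{\beta<\alpha}F_\beta$ for $\alpha>0$, and let $F_{<0}$ be the real closure
of the field generated by $\rho$. The field of rational functions of $z$ with
rational coefficients is slow. So, by \ref{closure}, $F_{<0}$ is a full field with a
regular embedding. Note also that the union of a chain of regular embeddings is a
regular embedding of a full field.

\begin{lemma}
\label{step}
For $\alpha<\omega_2$, every regular embedding of $F_{<\alpha}$ extends to a regular
embedding of $F_\alpha$.
\end{lemma}

\begin{proof}
If $\alpha$ has uncountable cofinality, then $F_\alpha=F_{<\alpha}$. So assume
otherwise. Call a field {\em intermediate} if it is full and has the form
$F_{<\alpha}(C)^\rc$ for a countable $C\subseteq F_\alpha$. Intermediate fields have
short cuts in $F_\alpha$. For $\alpha=0$ this is because they are countable, and for
$\alpha>0$ it follows from \ref{chain} and \ref{cuts}.

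\begin{claim}
\label{clstep}
If $E$ is intermediate and $t\in F_\alpha$, then every regular embedding of $E$
extends to a regular embedding of an intermediate field containing $t$.
\end{claim}

\begin{proof}[Proof of the claim]
By (Q3), $\st(E(t))$ has transcendence degree at most $1$ over $E\cap\bR$, and it is
contained in $F_\alpha$. So by adjoining at most one real, using \ref{extend}(1), we
extend the embedding to an intermediate field which includes $\st(E(t))$. Repeat this
$\omega$ times and take the union. We obtain a regular embedding of an intermediate
field $E^*$ such that $\st(E^*(t))\subseteq E^*$. If $t\in E^*$, we are done. So
assume that $t\notin E^*$.

Suppose first that for some $a\in E^*$ no element of $E^*$ is $\asymp t-a$. Since
$E^*$ has short cuts, \ref{extend}(3) applies to $|t-a|$.

Otherwise, for each $a\in E^*$ there is $b\in E^*$ with $t-a\asymp b$. The real
$r=\st((t-a)/b)$ is in $E^*$, and $t-(a+rb)\prec t-a$. So every approximation to $t$
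from $E^*$ can be improved. Since $E^*$ has short cuts, we get a sequence as required
in \ref{extend}(2).

In both cases the embedding extends to the intermediate field $E^*(t)^\rc$.
\end{proof}

List $F_\alpha$ in order type $\omega_1$ and apply \ref{clstep} to its elements one
by one. At countable limit steps take unions, which are again intermediate.
\end{proof}

By induction on $\alpha<\omega_2$, Lemma \ref{step} yields a regular embedding
$\varphi$ of the whole field $F_\cU$. It is $\bR$--linear, and it sends finite
elements to bounded germs. Hence
\[\Phi(s)=\varphi([\re s])+i\varphi([\im s])\]
defines a homomorphism of complex algebras $\Phi:\ell_\infty\longrightarrow\cA$. It
vanishes on finitely supported sequences, and it sends $\langle 2^{-k}:k<\omega
\rangle$ to $1/z$.

Let $X$ be an infinite compact Hausdorff space. Choose points $p_k\in X$ and
continuous functions $g_k:X\longrightarrow[0,1]$ (for $k<\omega$) such that
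$g_k(p_k)=1$ and $g_kg_l=0$ for $k\neq l$. With $\nu$ as in \ref{seminorm}, put
\[\|g\|=\nu\big(\Phi(\langle g(p_k):k<\omega\rangle)\big)\qquad\mbox{ for }
g\in C(X).\]
This is a submultiplicative seminorm on $C(X)$. The functions $h_n=\sum_{k\geq n}
2^{-k}g_k$ tend to $0$ uniformly, while $\|h_n\|=\nu(1/z)>0$ for every $n$. So the
canonical homomorphism from $C(X)$ into the completion of $C(X)/\{g:\|g\|=0\}$ is
discontinuous. This completes the proof of \ref{main}. \qed

\begin{corollary}
It is consistent with $\gp=\con=\aleph_2$ that, for every infinite compact Hausdorff
space $X$, the algebra $C(X)$ has an algebra norm which is not equivalent to the
uniform norm.
\end{corollary}

\begin{proof}
Add the seminorm $\|\cdot\|$ above to the uniform norm.
\end{proof}

In constructing the homomorphism we used only that the iterands are in $\cK$, that CH
holds in the intermediate models, and that $\gb=\aleph_2$ at the end. So we also have
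the following.

\begin{corollary}
After a finite support iteration of Hechler forcing of length $\omega_2$ over a model
of GCH, there is a discontinuous homomorphism from $C(X)$ for every infinite compact
Hausdorff space $X$.
\end{corollary}

\section{Open problems}
The measure in \ref{successor} served to single out an ideal of small names, and we
have no substitute for it when the forcing is only $\sigma$--linked. The amoeba
forcing for measure is the natural test case.

\begin{problem}
\begin{enumerate}
\item Is there a model with a discontinuous homomorphism from $C(X)$ in which every
union of $\aleph_1$ null sets is null?
\item Is there such a model in which $\FA_{\aleph_1}(\bQ)$ holds for all
$\sigma$--linked $\bQ$?
\end{enumerate}
\end{problem}

The results of Section 3 do not depend on the length of the iteration, and
\ref{extend} applies to fields of any size below $\gb$. However, in \ref{step} we
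needed to exhaust $F_\alpha$ by fields countably generated over $F_{<\alpha}$, and
for this we used $|F_\alpha|=\aleph_1$.

\begin{problem}
Is $\gp>\aleph_2$ consistent with the existence of a discontinuous homomorphism from
$C(X)$?
\end{problem}

Finally, our ultrafilter was chosen with care, and we do not know whether the care
was necessary.

\begin{problem}
In the Hechler model, does the algebra of finite elements of $F_\cU$ carry a
submultiplicative seminorm with $\|\rho\|>0$ for every ultrafilter $\cU$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ARS} U.~Abraham, M.~Rubin and S.~Shelah, {\em On the consistency of some
partition theorems for continuous colorings, and the structure of $\aleph_1$--dense
real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

\bibitem{Ao} Y.~Aoki, {\em Discontinuous homomorphisms on $C(X)$ with the negation of
CH and a weak forcing axiom}, J. London Math. Soc. (2024). See also {\em Discontinuous
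homomorphisms on $C(X)$ and the forcing axioms for EPC}, dissertation, Shizuoka
University, 2023.

\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven, {\em Filling
gaps in Hardy fields}, preprint, 2023.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, {\em Set Theory: On the Structure of the
Real Line}, A K Peters, 1995.

\bibitem{BR} T.~Bartoszy\'nski and A.~Ros{\l}anowski, {\em Towards Martin's Minimum},
arXiv preprint, April 1999.

\bibitem{Da} H.~G.~Dales, {\em A discontinuous homomorphism from $C(X)$}, Amer. J.
Math. 101 (1979), 647--734.

\bibitem{DW} H.~G.~Dales and W.~H.~Woodin, {\em An Introduction to Independence for
Analysts}, London Math. Soc. Lecture Note Series 115, Cambridge University Press, 1987.

\bibitem{Du} B.~A.~Dumas, {\em Discontinuous homomorphisms of $C(X)$ with
$2^{\aleph_0}>\aleph_2$}, arXiv:1701.08662.

\bibitem{EP} A.~J.~Engler and A.~Prestel, {\em Valued Fields}, Springer, 2005.

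\bibitem{Es} J.~Esterle, {\em Injection de semi-groupes divisibles dans des alg\`ebres
de convolution et construction d'homomorphismes discontinus de $C(K)$}, Proc. London
Math. Soc. (3) 36 (1978), 59--85.

\bibitem{HW} D.~Haussler and E.~Welzl, {\em $\varepsilon$--nets and simplex range
queries}, Discrete Comput. Geom. 2 (1987), 127--151.

\bibitem{Jo} B.~E.~Johnson, {\em Norming $C(\Omega)$ and related algebras}, Trans.
Amer. Math. Soc. 220 (1976), 37--58.

\bibitem{Ka} I.~Kaplansky, {\em Normed algebras}, Duke Math. J. 16 (1949), 399--418.

\bibitem{Ke} J.~L.~Kelley, {\em Measures on Boolean algebras}, Pacific J. Math. 9
(1959), 1165--1177.

\bibitem{Ma} J.~Matou\v{s}ek, {\em Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Sh} S.~Shelah, {\em Covering of the null ideal may have countable
cofinality}, Fund. Math. 166 (2000), 109--136.

\bibitem{To} S.~Todorcevic, {\em Partition Problems in Topology}, Contemporary
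Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{Wo} W.~H.~Woodin, {\em A discontinuous homomorphism from $C(X)$ without CH},
J. London Math. Soc. (2) 48 (1993), 299--315.

\end{thebibliography}

\end{document}
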